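# Multiple collisions in Weyl chambers: the sharp covariance condition and the exact dimension of collision times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andraus, Hufnagel and Małecki proved that particle systems of types $A$, $B$, $D$ with inverse-distance repulsion never hit two root hyperplanes at once, provided the noise is diagonal, nondegenerate and satisfies a variance compatibility condition. We replace these hypotheses by one explicit inequality, for every finite root system and every continuous covariance matrix. For nondegenerate noise the inequality is necessary and sufficient for multiple collisions to be absent at all positive repulsion strengths. For a given repulsion we construct an effective dimension that decides, away from its critical value, which faces of the chamber are hit. We also find the exact Hausdorff dimension of the set of collision times on every face.

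## 1. Introduction

### 1.1 Setting

Let $\Phi$ be any finite reduced root system in a Euclidean space $V$, not necessarily irreducible or crystallographic. Let $\Phi_+$ be the positive roots, $\Delta$ the simple roots, and $W=\{x:\langle\alpha,x\rangle\ge0\ \forall\alpha\in\Delta\}$ the closed chamber, with interior $W^\circ$. We study continuous $W$-valued solutions of

$$dX_t=dM_t+b_t\,dt+\sum_{\gamma\in\Phi_+}k_\gamma(t)\frac{\gamma}{\langle\gamma,X_t\rangle}\,dt,\qquad d\langle M\rangle_t=a_t\,dt,\qquad t<\zeta. \tag{1}$$

Here $M$ is a continuous local martingale, the filtration satisfies the usual conditions, and $\zeta$ is an increasing limit of stopping times $\zeta_n<\zeta$. The integrals $\int_0^t k_\gamma/\langle\gamma,X\rangle\,ds$ are required to be finite, with $k/0=\infty$ for $k>0$. Our standing assumptions are:

- the matrix $a_t\ge0$ and the numbers $k_\gamma(t)\ge0$ are continuous and adapted;
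- $b$ is progressively measurable with locally bounded paths;
- $k_\alpha(t)>0$ whenever $\alpha\in\Delta$ and $\langle\alpha,X_t\rangle=0$.

In particular $X_t\in W^\circ$ for almost every $t$. In the **Markov case**, $a,b,k$ are continuous functions of $X_t$, with $k_\alpha>0$ on $W\cap\alpha^\perp$ for $\alpha\in\Delta$, and $\zeta$ is the explosion time.

For nonempty $J\subset\Delta$, let $F_J$ be the face of $W$ on which exactly the simple roots in $J$ vanish. Put $V_J=\operatorname{span}J$ and $\Phi_J=\Phi_+\cap V_J$, and let $P_J$ be the orthogonal projection onto $V_J$. Set

$$\mathcal T_J=\{t\in(0,\zeta):X_t\in F_J\}.$$

A **multiple collision** is a positive time at which two distinct positive roots vanish. Equivalently, it is a point of some $\mathcal T_J$ with $|J|\ge2$.

### 1.2 Previous results

For $a=\mathrm{Id}$ and constant couplings, multiple collisions were excluded by Cépa and Lépingle [4] in type $A$, and by Lépingle [8] in general polyhedra. Hufnagel and Andraus [6] computed the dimension of the collision times of radial Dunkl processes.

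For variable coefficients, the best results I know are the following; see also the survey [2].

- **Andraus, Hufnagel and Małecki** [1, Theorem 1] exclude multiple collisions in types $A,B,D$ for $a=\operatorname{diag}(\sigma^2(x_i))$ with $\sigma>0$. In type $D$ they assume $\sigma^2(-u)=\sigma^2(u)$. Under further hypotheses they bound the dimension of the collision times above and below. The two bounds differ in general.
- **Małecki** [10, Theorems 1 and 2] allows $a=\operatorname{diag}(\sigma_i^2(t,x))$, possibly degenerate, in the same types, provided colliding coordinates have equal variances. He constructs a weak solution and shows that it never simultaneously hits two walls whose roots share a coordinate.

Lépingle [9] studied planar constant-coefficient processes with oblique repulsion. For *reflected* Brownian motion with constant coefficients, Varadhan and Williams [13] found the corner-hitting criterion in a wedge, and Williams [14] found the dimension of the corner times. Sarantsev [12] found the criterion for avoiding all edges of an orthant. Condition (S) below is his inequality, transported to (1).

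### 1.3 New results

For a matrix $a\ge0$ put $v_\gamma=\langle\gamma,a\gamma\rangle/|\gamma|^2$. For distinct simple roots consider the inequality

$$2\langle\alpha,a\beta\rangle\le\langle\alpha,\beta\rangle\,(v_\alpha+v_\beta). \tag{2}$$

In the Markov case, **condition (S)** means that $a(x)$ satisfies (2) for all distinct $\alpha,\beta\in\Delta$ and all $x\in W\cap\alpha^\perp\cap\beta^\perp$.

**Theorem 1 (sharp condition).**

(a) For every solution of (1), almost surely there is no $t\in\mathcal T_J$ with $|J|\ge2$ at which $a_t$ satisfies (2) for all distinct $\alpha,\beta\in J$. In particular, (S) excludes multiple collisions. The covariance may be degenerate.

(b) In the Markov case, suppose $a$ is positive definite and (S) fails. Then there are $z\in W$ and $k_0>0$, depending only on $a$ and $\Phi$, with the following property. If $\max_\gamma k_\gamma(z)\le k_0$, then every solution, from every starting point, has a multiple collision with positive probability.

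Here are three consequences.

1. If $\alpha$ and $\beta$ are eigenvectors of $a$, then (2) is an equality. The compatibility hypotheses of [1] and [10] make each root an eigenvector of $a$ on its own wall. So (a) contains both collision theorems. It removes the positivity of $\sigma$ from [1], and it extends the conclusion of [10] to all solutions and all pairs of roots.

2. In type $A$ with $a=\operatorname{diag}(s_i(x))$, condition (S) reads $s_{i-1}+s_{i+1}\le2s_i$ on $\{x_{i-1}=x_i=x_{i+1}\}$.

3. In the type $D_N$ model of [1] with $N\ge3$, inequality (2) is an equality for every pair except $\alpha=e_1+e_2$, $\beta=e_3-e_2$. On their common face $-x_1=x_2=x_3=u\ge0$, and (2) becomes
$$\sigma^2(-u)\le\sigma^2(u).$$
So this one-sided inequality is exactly what the main theorem of [1] needs in place of evenness. If it fails for one $u>0$, the conclusion is false for all small couplings.

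To treat a given repulsion, we freeze the coefficients. Let $\mathcal P_J$ be the set of $p=(a,(k_\gamma)_{\gamma\in\Phi_J})$ with $a\ge0$ acting on $V_J$, all $k_\gamma\ge0$, and $k_\alpha>0$ for $\alpha\in J$. The **frozen process** solves

$$dY=a^{1/2}dB+\sum_{\gamma\in\Phi_J}k_\gamma\frac{\gamma}{\langle\gamma,Y\rangle}\,dt$$

in the chamber of $\Phi_J$ in $V_J$. Write $\mathbb P_x$ for its law, $T_r$ for the first time its norm equals $r$, and

$$q_x(R)=\mathbb P_x(T_{1/R}<T_R),\qquad N_p=\operatorname{tr}a+2\sum_{\gamma\in\Phi_J}k_\gamma .$$

**Theorem 2 (effective dimension).** If $a$ is positive definite, then

$$\delta_J(p)=2-\lim_{R\to\infty}\frac1{\log R}\log\frac{q_x(R)}{1-q_x(R)},\qquad |x|=1,$$

exists, does not depend on $x$, and is continuous in $p$. Moreover:

(a) $N_p/\lambda_{\max}(a)\le\delta_J(p)\le N_p/\lambda_{\min}(a)$. In particular $\delta_{\{\alpha\}}=1+2k_\alpha/v_\alpha$.

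(b) If $|J|=2$, then $\delta_J(p)-2$ has the sign of the explicit integral (13).

For a solution of (1), put $p_J(t)=(P_Ja_t|_{V_J},(k_\gamma(t))_{\gamma\in\Phi_J})$ and $\delta_J(t)=\delta_J(p_J(t))$. In the Markov case, define $\delta_J(z)$ for $z\in F_J$ in the same way.

**Theorem 3 (which faces are hit, and how often).** Suppose the covariance in (1) is positive definite.

(a) Almost surely, for every $J$, we have $\delta_J(t)\le2$ on $\mathcal T_J$, and for every open interval $I$,

$$\dim_H(\mathcal T_J\cap I)=\sup_{t\in\mathcal T_J\cap I}\Big(1-\frac{\delta_J(t)}2\Big),\qquad\sup\emptyset:=0.$$

(b) In the Markov case, let $z\in F_J$ with $\delta_J(z)<2$. Then every solution hits every neighbourhood of $z$ in $F_J$, at a positive time, with positive probability.

Under (S), the set of all collision times therefore satisfies, almost surely,

$$\dim_H\{t:X_t\in\partial W\}=\sup\Big\{\frac12-\frac{|\alpha|^2k_\alpha(t)}{\langle\alpha,a_t\alpha\rangle}:\ 0<t<\zeta,\ \alpha\in\Delta,\ \langle\alpha,X_t\rangle=0\Big\}.$$

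This is an equality where [1] has bounds, and it needs no boundedness, monotonicity or growth assumptions.

Theorem 3 does not decide whether points with $\delta_J=2$ are hit. The values of the coefficients at such a point cannot decide this. By the scale function test, $dX=dB+k(X)X^{-1}dt$ avoids $0$ if $k\equiv\frac12$, but can hit $0$ if $k(x)=\frac12-1/\log(1/x)$ near $0$. I also do not claim a closed formula for $\delta_J$ in general.

Finally, solutions exist without any compatibility condition.

**Proposition 4.** In the Markov case, (1) has a weak solution from every point of $W$, up to explosion. The frozen equation has a pathwise unique global strong solution.

## 2. Preliminaries and existence

The letters $c,C$ denote positive constants that may change from line to line. Recall that simple roots are linearly independent, that distinct simple roots have nonpositive inner products, and that positive roots are nonnegative combinations of simple roots [7, §1.3]. Inequalities between vectors, and between the matrices in Lemma 5 and Section 4, are entrywise.

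**Lemma 5.** Let $Q$ have nonpositive off-diagonal entries, and suppose $u^{\top}Qu\ge0$ for all $u$. Then either $Q$ is invertible with $Q^{-1}\ge0$, or $u^\top Q=0$ for some nonzero $u\ge0$.

*Proof.* Write $Q=s\,\mathrm{Id}-P$ with $P\ge0$. By Perron–Frobenius, $u^\top P=ru^\top$ for some nonzero $u\ge0$, where $r$ is the spectral radius of $P$. The hypothesis gives $r\le s$. If $r=s$, then $u^\top Q=0$. If $r<s$, use the Neumann series. ∎

Applied to the Gram matrix of $\Delta$, the lemma gives $\rho=\sum_{\alpha\in\Delta}\rho_\alpha\alpha$ with $\rho_\alpha\ge0$ and $\langle\rho,\alpha\rangle=1$ for all $\alpha\in\Delta$.

Put $y_\alpha=\langle\alpha,x\rangle$ and $y_*=\min_{\alpha\in\Delta}y_\alpha$. Expanding each $\gamma$ in simple roots gives, on $W^\circ$,

$$\sum_\gamma\frac{k_\gamma\gamma}{\langle\gamma,x\rangle}=\sum_{\alpha\in\Delta}\frac{\lambda_\alpha}{y_\alpha}\alpha,\qquad k_\alpha\le\lambda_\alpha\le\sum_\gamma k_\gamma. \tag{3}$$

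We also use two elementary inequalities. For $y,y'>0$,

$$(y-y')\Big(\frac ky-\frac{k'}{y'}\Big)\le(\sqrt k-\sqrt{k'})^2. \tag{4}$$

For $x\in W^\circ$ and $z\in W$, with equality when $z=0$,

$$\Big\langle x-z,\sum_\gamma\frac{k_\gamma\gamma}{\langle\gamma,x\rangle}\Big\rangle\le\sum_\gamma k_\gamma. \tag{5}$$

**Proof of Proposition 4.** Assume first that the coefficients are bounded.

*Approximation.* Take a continuous $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Replace $a$ by $\chi(ny_*)a$. The coefficients are continuous on $W^\circ$, so there is a weak solution $X^n$ from $x+\rho/n$, defined until it leaves all compact subsets of $W^\circ$. By (5) and Gronwall's lemma, $\mathbb E\sup_{s\le t}|X^n_s|^2\le C_t$ uniformly in $n$.

Suppose the lifetime is finite. The equation for $\langle\rho,X^n\rangle$ shows that the singular drift is integrable up to the lifetime, so $X^n$ converges to a point of some $F_J$. Near that point there is no noise, and

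$$\frac d{dt}|P_JX^n|^2=2\sum_{\gamma\in\Phi_J}k_\gamma+O(|P_JX^n|)>0.$$

This contradicts $P_JX^n\to0$. Hence $X^n$ is global.

*A uniform bound.* For $0<\varepsilon\le\frac12$ let $f=\sum_\alpha\rho_\alpha y_\alpha^{1-\varepsilon}/(1-\varepsilon)$. Young's inequality gives

$$y_\beta^{-1}y_\alpha^{-\varepsilon}\le\frac{y_\beta^{-1-\varepsilon}+\varepsilon y_\alpha^{-1-\varepsilon}}{1+\varepsilon},$$

with equality for $\alpha=\beta$. Since $\langle\alpha,\beta\rangle\le0$ for $\alpha\ne\beta$, the singular drift contributes

$$\sum_{\alpha,\beta}\lambda_\beta\rho_\alpha\langle\alpha,\beta\rangle y_\beta^{-1}y_\alpha^{-\varepsilon}\ge\frac1{1+\varepsilon}\sum_\beta k_\beta y_\beta^{-1-\varepsilon}-C\varepsilon y_*^{-1-\varepsilon}$$

to the drift of $f(X^n)$. The other terms contribute at least $-C\varepsilon y_*^{-1-\varepsilon}-Cy_*^{-\varepsilon}$.

On $\{|x|\le L\}$, each $k_\beta$ is bounded below near its wall. So for a small $\varepsilon=\varepsilon(L)$, the drift of $f(X^n)$ there is at least $c_Ly_*^{-1-\varepsilon}-C_L$. Therefore

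$$\sup_n\mathbb E\int_0^{t\wedge T_L}y_*(X^n_s)^{-1-\varepsilon}ds<\infty,\qquad\sup_n\mathbb P(T_L\le t)\le C_tL^{-2}.$$

*The limit.* These bounds and Hölder's inequality show that $(X^n,M^n)$ is tight. They also show that $\int_0^ty_*(X^n)^{-1}1_{\{y_*(X^n)\le h\}}ds\to0$ in probability as $h\to0$, uniformly in $n$.

Use Skorokhod's representation along a convergent subsequence, with limit $(X,M)$. By Fatou's lemma, $y_*(X)^{-1}$ is locally integrable. The singular integrals and the brackets therefore converge to those in (1). The brackets are uniformly bounded on bounded intervals, so $M$ is a martingale with bracket $\int a(X)\,ds$. Thus $X$ solves (1).

For unbounded coefficients, multiply $a,b,k$ by a positive continuous function $h$ that makes them bounded. Solve that equation and change time by the inverse of $\int_0^t h(X_s)\,ds$. This clock can have a finite limit only on unbounded paths.

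For the frozen equation, (4) shows that the distance between two solutions with the same noise is nonincreasing. The Yamada–Watanabe theorem completes the proof. ∎

In particular, the frozen process is strong Markov and has Brownian scaling.

## 3. Freezing the coefficients

Fix $J$. For processes in $V_J$, the symbols $W,\rho,y_*$ refer to $\Phi_J$. Define

$$\operatorname{dist}(p,p')^2=\|a^{1/2}-a'^{1/2}\|_{HS}^2+2\sum_\gamma\big(\sqrt{k_\gamma}-\sqrt{k'_\gamma}\big)^2.$$

For $p\in\mathcal P_J$, a **$(p,\eta)$-process** is a global solution $Z$ of (1) for $\Phi_J$ in $V_J$ whose coefficients are progressively measurable and satisfy

$$\operatorname{dist}((a_t,k(t)),p)\le\eta,\qquad|b_t|\,|Z_t|\le\eta .$$

This class is preserved by Brownian scaling, by restarting at a stopping time, and by conditioning on the past at that time. So estimates that are uniform over the class also hold conditionally, at every scale. We use this throughout.

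We always take $\eta$ so small that $k_\alpha(t)\ge k_\alpha/2$ for $\alpha\in J$ and the drift of $|Z|^2$ lies in $[N_p/2,2N_p]$. Optional stopping and Doob's inequality then give $C,t_0>0$, depending only on $p$, such that

$$\mathbb ET_r\le Cr^2\ \text{ if }|Z_0|\le r,\qquad\mathbb P(T_{r/2}\wedge T_{2r}\ge t_0r^2)\ge\tfrac12\ \text{ if }|Z_0|=r. \tag{6}$$

Also, $Z$ is nonzero at arbitrarily small rational times. Hence, if no $(p,\eta)$-process started away from $0$ hits $0$, then no $(p,\eta)$-process vanishes at a positive time.

**Lemma 6 (localization).** Assign a number $\eta(p)>0$ to every $p$ in a set $\mathcal P'\subset\mathcal P_J$, and let $X$ solve (1). There are countably many $p_i\in\mathcal P'$, rational $s_i>0$, stopping times $\tau_i\ge s_i$, and $(p_i,\eta(p_i))$-processes $Z^i$ on an extended probability space, with the following properties.

1. For $s_i\le t<\tau_i$, we have $Z^i_{t-s_i}=P_JX_t$ and $\operatorname{dist}(p_J(t),p_i)<\eta(p_i)$. Moreover $X_t\in F_J$ if and only if $Z^i_{t-s_i}=0$.
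2. Every $t\in\mathcal T_J$ with $p_J(t)\in\mathcal P'$ lies in intervals $(s_i,\tau_i)$ with $s_i$ arbitrarily close to $t$.

*Proof.* The process $P_JX$ solves (1) for $\Phi_J$, with a drift $b^J$ that includes the terms of the roots outside $\Phi_J$. This drift is bounded near each time of $\mathcal T_J$.

Cover $\mathcal P'$ by countably many open balls $B(p,\eta(p))$. For each ball, each rational $s>0$ and each integer $K\ge1$, let $\tau$ be the infimum of the times $t\ge s$ at which one of the following fails:

$$t<\zeta_K,\quad p_J(t)\in B(p,\eta(p)),\quad|b^J_t|\le K,\quad|P_JX_t|<\frac{\eta(p)}K,\quad\min_{\beta\in\Delta\setminus J}\langle\beta,X_t\rangle>\frac1K.$$

On $\{\tau>s\}$, follow $P_JX$ from $s$ to $\tau$ and then continue with the frozen process. On $\{\tau=s\}$, use the frozen process alone. Property 1 is immediate. For property 2, first choose $K$ large and then $s$ close to $t$. ∎

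**Lemma 7 (stability).** Fix $p$, radii $0<r<1<L$, and $0<h<\min(r,1-r,L-1)$. For small $\eta$, every $(p,\eta)$-process with $|Z_0|=1$ satisfies

$$\inf_{|x|=1}\mathbb P_x(T_{r-h}<T_{L-h})-h\le\mathbb P(T_r<T_L)\le\sup_{|x|=1}\mathbb P_x(T_{r+h}<T_{L+h})+h.$$

*Proof.* On an extension, write $dM=a_t^{1/2}dB$. Let $Y$ be the frozen process driven by $B$ with $Y_0=Z_0$. Let $T=T_r\wedge T_L$ for $Z$, and let $S$ be the first time that $|Z-Y|=h/2$.

By (4), the drift of $|Z-Y|^2$ before $S\wedge T$ is at most $\eta^2+h\eta/r$. So (6) gives

$$\tfrac14h^2\,\mathbb P(S\le T)\le CL^2(\eta^2+h\eta/r).$$

For small $\eta$, the two paths stay within $h/2$ of each other up to time $T$ with probability at least $1-h$. Both inequalities follow. ∎

**Lemma 8 (leaving the walls).** For the frozen process started at $x$, let $\tau$ be the first time that $y_*(Y)\ge d$ or $|Y-x|\ge s$. Then $\tau<\infty$ almost surely, and $\mathbb P_x(y_*(Y_\tau)<d)\le Cd/s$.

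*Proof.* By (3), the drift of $\langle\rho,Y\rangle$ before $\tau$ is at least $c/d$. Hence $\mathbb E\tau\le Csd$. By (5), $\mathbb E|Y_\tau-x|^2\le N_p\,\mathbb E\tau$. Apply Markov's inequality. ∎

## 4. Proof of Theorem 1(a)

The next proposition combines two ideas: Sarantsev's reduction to skew-symmetric data [12], and the product-form invariant measures of O'Connell and Ortmann [11]. The repulsion supplies a strict gain in the exponent, which lets the estimate survive variable coefficients.

**Proposition 9.** Let $|J|\ge2$, and let $p\in\mathcal P_J$ satisfy (2) for all distinct $\alpha,\beta\in J$. There is $\nu\in(0,1)$ such that, for small $r$,

$$\sup_{|x|=1}\mathbb P_x(T_r<T_3)\le Cr^\nu.$$

*Proof.* Write $J=\{\alpha_1,\dots,\alpha_n\}$ and $y_j=\langle\alpha_j,Y\rangle$. Define

$$\Gamma_{ij}=\langle\alpha_i,\alpha_j\rangle,\quad A_{ij}=\langle\alpha_i,a\alpha_j\rangle,\quad G_{ij}=\Gamma_{ij}v_j,\quad E=\tfrac12(G+G^\top)-A,\quad Q=G-E.$$

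The matrix $E$ has zero diagonal, and (2) says that $E\ge0$. So $Q$ has nonpositive off-diagonal entries, and $Q+Q^\top=2A$. Lemma 5 therefore applies to $Q$. By (3),

$$dy=dB^A+\Gamma\ell\,dt,\qquad\ell_j\ge k_j/y_j,$$

where $B^A$ is a Brownian motion with covariance $A$.

*Step 1: degenerate cases.* Suppose some nonzero $u\ge0$ satisfies $u^\top Au=0$ and $u^\top\Gamma\ge0$. Then $u\cdot y$ is nondecreasing. Once $y_*\ge d$, we therefore have $|Y|\ge cd$ forever. Lemma 8 with $s=\frac12$ and $d=2r/c$ gives the bound $Cr$.

Such a $u$ exists if $J_0=\{j:v_j=0\}$ is nonempty. Indeed, $a\alpha_j=0$ for $j\in J_0$, so (2) forces $\Gamma_{ij}=0$ for $i\notin J_0$ and $j\in J_0$. Take for $u$ the coefficients of the vector $\rho$ associated with $J_0$.

Such a $u$ also exists if all $v_j>0$ and $u^\top Q=0$ for some nonzero $u\ge0$. In that case $u^\top Au=0$ and $u^\top G=u^\top E\ge0$.

We may thus assume that all $v_j>0$ and $Q^{-1}\ge0$. Put $\kappa_j=k_j/v_j$ and $\mu_j=\ell_j/v_j\ge\kappa_j/y_j$. Then $dy=dB^A+G\mu\,dt$. Set

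$$D=n+2\sum_j\kappa_j>2.$$

*Step 2: a stationary process.* For $r<\min(1,\min_j\kappa_j/2)$ and $u\in\mathbb R$, define

$$\varphi_j(u)=\frac{\kappa_j}{u^++r}-1,\qquad g_j(u)=r^{2\kappa_j}\exp\Big(2\int_0^u\varphi_j\Big).$$

For $u\ge0$ we have $g_j(u)=(u+r)^{2\kappa_j}e^{-2u}$. For all $u$,

$$g_j(ru)\le r^{2\kappa_j}(1+u^+)^{2\kappa_j}e^{-\kappa_ju^-}. \tag{7}$$

The integrals $\int g_j$ are bounded above and below uniformly in $r$. Let $\pi$ be the probability measure on $\mathbb R^n$ with density proportional to $g(\xi)=\prod_jg_j(\xi_j)$.

The equation $d\xi=dB^A+Q\varphi(\xi)\,dt$, where $\varphi(\xi)=(\varphi_j(\xi_j))_j$, has bounded Lipschitz coefficients. Since $Q+Q^\top=2A$, its generator is

$$f\mapsto\frac1{2g}\sum_{i,j}\partial_j\big(g\,Q_{ij}\,\partial_if\big).$$

This has zero $\pi$-integral for every $f\in C_c^\infty$. By Echeverría's theorem [5, Theorem 4.9.17], $\pi$ is stationary. Take $\xi_0\sim\pi$ independent of the Brownian motion that drives $Y$.

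*Step 3: comparison.* The process $z=Q^{-1}(y-\xi)$ is absolutely continuous. Since $Q^{-1}G=\mathrm{Id}+Q^{-1}E\ge\mathrm{Id}$,

$$z'\ge\mu-\varphi(\xi)\ge\varphi(y)-\varphi(\xi)=-H_tQz.$$

Here $H_t$ is diagonal with bounded nonnegative entries, because each $\varphi_j$ is Lipschitz and nonincreasing. When $z_j<0$, the signs of the entries of $Q$ give $(Qz)_j\le C\sum_iz_i^-$. Hence $(\sum_jz_j^-)'\le C_r\sum_jz_j^-$ almost everywhere.

On the event $\{\xi_0\le y_0\}$ we have $z_0\ge0$, so $z_t\ge0$ for all $t$. On this event, therefore,

$$w\cdot y_t\ge w\cdot\xi_t,\qquad w^\top:=(1,\dots,1)\,Q^{-1}.$$

All entries of $w$ are strictly positive.

*Step 4: small balls.* Suppose $y_*(x)\ge d$, where $d\le1$. The event $\{\xi_0\le y_0\}$ is independent of $Y$ and has probability at least $\pi([0,d]^n)\ge cd^D$.

For fixed $K$, (7) gives $\pi(w\cdot\xi\le Kr)\le Cr^D$. Indeed, substitute $\xi=ru$ and note that $\sum u_j^+\le C(1+\sum u_j^-)$ on $\{w\cdot u\le K\}$. Step 3 now yields

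$$\sup_t\mathbb P_x(|Y_t|\le2r)\le C(r/d)^D.$$

By (6), after time $T_r$ the process stays in $\{|Y|\le2r\}$ for time $t_0r^2$ with probability at least $\frac12$. Integrating the last display over $[0,t+1]$ gives, for $t\ge1$ and small $r$,

$$\mathbb P_x(T_r\le t)\le Ct\,d^{-D}r^{D-2}.$$

Finally, start from any $x$ with $|x|=1$. Apply Lemma 8 with $s=\frac12$, and use the bound $\mathbb P(T_3>t)\le C/t$ from (6). This gives

$$\mathbb P_x(T_r<T_3)\le C\big(d+t^{-1}+t\,d^{-D}r^{D-2}\big).$$

Choose $d=1/t=r^\nu$ with $\nu=(D-2)/(D+2)$. ∎

**Proof of Theorem 1(a).** Let $p$ be as in Proposition 9. Apply Lemma 7 with $L=2$ and $h=r/2$. For each small $r$ there is $\eta$ such that every $(p,\eta)$-process with $|Z_0|=1$ satisfies $\mathbb P(T_r<T_2)\le C_1r^\nu$, where $C_1$ does not depend on $r$. Fix $r$ so small that

$$C_1r^{\nu/2}+2^{-\nu/2}\le1.$$

Start $Z$ away from $0$, and sample it at the successive times at which its norm has been multiplied by $r$ or by $2$. The sampled values of $|Z|^{-\nu/2}$ form a nonnegative supermartingale, so they are almost surely bounded. If $Z$ hit $0$, they would tend to infinity by continuity. Hence no $(p,\eta)$-process vanishes at a positive time.

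Now apply Lemma 6, with $\mathcal P'$ the set of all such $p$. ∎

## 5. Proof of Theorem 2

From now on $a$ is positive definite, and $\mathcal L$ denotes the generator of the frozen process. The *odds* of an event of probability $q$ are $q/(1-q)$. Put

$$\theta_x(R)=\frac1{\log R}\log\frac{q_x(R)}{1-q_x(R)},$$

and let $\theta_{\min}(R)$ and $\theta_{\max}(R)$ be its infimum and supremum over $|x|=1$.

### 5.1 Radial bounds

Let $f_s(r)=(r^s-1)/s$, with $f_0=\log$. Then $f_s(R)/|f_s(1/R)|=R^s$, and

$$\mathcal Lf_s(|x|)=\tfrac12|x|^{s-2}\Big(N_p+(s-2)\frac{\langle x,ax\rangle}{|x|^2}\Big). \tag{8}$$

This is nonnegative for $s=2-N_p/\lambda_{\max}$ and nonpositive for $s=2-N_p/\lambda_{\min}$. Optional stopping gives

$$2-N_p/\lambda_{\min}\le\theta_x(R)\le2-N_p/\lambda_{\max}. \tag{9}$$

This will prove Theorem 2(a) once the limit is shown to exist.

### 5.2 Existence of the limit

The next proof uses the classical iteration behind Carleson's estimate.

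**Lemma 10 (Harnack inequality up to the walls).** Let $R\ge4$, and let $u(x)$ be $q_x(R)$ or $1-q_x(R)$. Then $\sup_{|x|=1}u\le C\inf_{|x|=1}u$, with $C$ independent of $R$.

*Proof.* By the strong Markov property, $u(x)=\mathbb E_xu(Y_\tau)$ for every stopping time $\tau$ not exceeding the exit time from $\{\frac14<|x|<4\}$. In particular, $\mathcal Lu=0$ in the part of this annulus lying in $W^\circ$.

The drift is bounded by $C/y_*$. So the interior elliptic Harnack inequality holds with a uniform constant on the balls $B(z,cy_*(z))$. Fix $x_0\in W^\circ$ with $|x_0|=1$. Since $y_*(z+t\rho)=y_*(z)+t$, a point $z\in W^\circ$ with $\frac12\le|z|\le2$ can be joined to $x_0$ by a chain of $O(1+|\log y_*(z)|)$ such balls. Thus, for some $K$,

$$c\,y_*(z)^Ku(x_0)\le u(z)\le C\,y_*(z)^{-K}u(x_0). \tag{10}$$

Choose $c_1$ so that the probability in Lemma 8 is at most $2^{-K-1}$ when $d=c_1s$. Let $S_j$ be the supremum of $u$ over $\big||x|-1\big|\le(1-2^{-j})/2$. Lemma 8 with $s=2^{-j-2}$, together with (10), gives

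$$S_j\le2^{-K-1}S_{j+1}+C2^{jK}u(x_0).$$

Since $S_j\le1$, iteration gives $S_0\le Cu(x_0)$. Lemma 8 with $s=\frac14$ and the lower bound in (10) give $u\ge c\,u(x_0)$ on $|x|=1$. ∎

Consequently $\theta_{\max}(R)-\theta_{\min}(R)\le C/\log R$ for $R\ge4$.

We next use a gambler's ruin comparison. Start a process at norm $1$, and sample it whenever its norm has been multiplied by $R$ or by $1/R$. Suppose the conditional odds of a step down are always at most $R^s$. Then the sampled values of $f_s(|Z|)$ form a submartingale, so

$$\mathbb P(T_{R^n}<T_{R^{-m}})\ge\frac{|f_s(R^{-m})|}{f_s(R^n)+|f_s(R^{-m})|}. \tag{11}$$

If the odds are always at least $R^s$, the reverse inequality holds.

Apply this to $Y$ with $s=\theta_{\max}(R)$. If $R^n\le L<R^{n+1}$, then $q_x(L)\le\mathbb P_x(T_{R^{-n}}<T_{R^{n+1}})$. By (11), the odds of the latter event are at most $C_RR^{ns}$. Hence $\limsup_{L\to\infty}\theta_{\max}(L)\le\theta_{\max}(R)$. In the same way, $\liminf_{L\to\infty}\theta_{\min}(L)\ge\theta_{\min}(R)$.

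It follows that $\theta_x(L)$ converges, uniformly in $x$, to a number $\theta=\theta(p)=2-\delta_J(p)$. Moreover

$$\theta_{\min}(R)\le\theta\le\theta_{\max}(R)\qquad\text{for every }R>1. \tag{12}$$

### 5.3 Perturbation and continuity

**Proposition 11.** For every $\varepsilon>0$ there are $R>1$ and $\eta>0$ such that every $(p,\eta)$-process with $|Z_0|=1$ satisfies

$$R^{-n(\theta+\varepsilon)^+}\le\mathbb P(T_{R^n}<T_0)\le R^{-n(\theta-\varepsilon)^+},\qquad n\ge1.$$

Moreover, $|\theta(p')-\theta(p)|\le\varepsilon$ whenever $\operatorname{dist}(p',p)\le\eta$.

*Proof.* Choose $R$ so that $\theta_{\min}(R)$ and $\theta_{\max}(R)$ are within $\varepsilon/2$ of $\theta$.

The sub- and supermartingales from (8) show the following. Started within distance $h$ of one boundary sphere of an annulus, $Y$ exits through the other sphere with probability $O(h)$. So moving the radii $1/R$ and $R$ by $h$ changes $q_x(R)$ by $O(h)$, uniformly over $|x|=1$. By (9), $q_x(R)$ is bounded away from $0$ and $1$.

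Lemma 7 therefore gives $\eta$ such that, for every $(p,\eta)$-process with $|Z_0|=1$, the odds of $\{T_{1/R}<T_R\}$ lie in $[R^{\theta-\varepsilon},R^{\theta+\varepsilon}]$. Letting $m\to\infty$ in (11) and in its reverse gives the first claim.

The frozen process with parameter $p'$ is a $(p,\eta)$-process, so (12) gives the second claim. ∎

### 5.4 Faces of codimension two

Let $J=\{\alpha,\beta\}$ and $e(\phi)=(\cos\phi,\sin\phi)$. Choose orthonormal coordinates in which

$$a^{-1/2}W=\{re(\phi):r\ge0,\ 0\le\phi\le\omega\},\qquad0<\omega<\pi,$$

with the $\alpha$-wall at $\phi=0$. For $\gamma\in\Phi_J$, define $\phi_\gamma\in[\omega-\pi,0]$ and $t_\gamma\in\mathbb R$ by

$$n_\gamma:=\frac{a^{1/2}\gamma}{|a^{1/2}\gamma|}=e'(\phi_\gamma),\qquad u_\gamma:=\frac{|a^{1/2}\gamma|}{|\gamma|^2}\,a^{-1/2}\gamma=n_\gamma+t_\gamma e(\phi_\gamma).$$

Thus $\phi_\alpha=0$ and $\phi_\beta=\omega-\pi$, and all other $\phi_\gamma$ lie strictly between these values. Put $\kappa_\gamma=k_\gamma/v_\gamma$ and

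$$\psi(\phi)=\sum_\gamma\kappa_\gamma\big(1+t_\gamma\cot(\phi-\phi_\gamma)\big),\qquad m(\phi)=\prod_\gamma\big(e^{-t_\gamma\phi}\sin(\phi-\phi_\gamma)\big)^{2\kappa_\gamma}.$$

The integral in Theorem 2(b) is

$$\mathcal I=\int_0^\omega\psi(\phi)\,m(\phi)\,d\phi. \tag{13}$$

It averages the radial drift over the angle, as in Khasminskii's formula for Lyapunov exponents.

**Proof of Theorem 2(b).** The process $a^{-1/2}Y=re(\phi)$ is a standard Brownian motion with drift $\sum_\gamma\kappa_\gamma u_\gamma/(r\sin(\phi-\phi_\gamma))$. For $H=\log r+g(\phi)$ this gives

$$r^2\mathcal LH=\psi+\frac{(mg')'}{2m}.$$

Let $\Lambda=\mathcal I/\int_0^\omega m$, and choose $g$ with

$$g'(\phi)=\frac2{m(\phi)}\int_0^\phi(\Lambda-\psi)m=-\frac2{m(\phi)}\int_\phi^\omega(\Lambda-\psi)m.$$

Near $0$, the function $m$ is $\phi^{2\kappa_\alpha}$ times a positive analytic function, and the integrand is $\phi^{2\kappa_\alpha-1}$ times an analytic function. So $g'$ is analytic at $0$, and likewise at $\omega$.

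Thus $H$ is smooth up to the walls away from the vertex. It satisfies $H=\log|Y|+O(1)$, $|\nabla H|\le C/r$ and $\mathcal LH=\Lambda/r^2$.

For $|x|=1$, let $S=\mathbb E_x\int_0^{T_{1/R}\wedge T_R}r^{-2}dt$. Itô's formula gives, uniformly in $x$ and $R$,

$$(1-2q_x(R))\log R=\Lambda S+O(1),\qquad\log R-O(1)\le|\Lambda|S+C\sqrt S.$$

The second relation implies $S\ge c\log R$ for large $R$.

If $\Lambda>0$, the first relation then gives $\sup_xq_x(R)<\frac12$ for large $R$, so $\theta<0$ by (12). If $\Lambda<0$, we get $\theta>0$ in the same way. If $\Lambda=0$, then $q_x(R)\to\frac12$, so $\theta=0$. ∎

This completes the proof of Theorem 2.

## 6. Proof of Theorem 3

**Proposition 12.** Let $p,\varepsilon,R,\eta$ be as in Proposition 11, and let $\mathcal Z$ be the zero set of a $(p,\eta)$-process. Almost surely:

(a) if $\theta+\varepsilon\le0$, then $\mathcal Z\subset\{0\}$;

(b) $\dim_H\mathcal Z\le(\theta+\varepsilon)^+/2$;

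(c) if $\theta-\varepsilon>0$, then $T_0<\infty$ and $\dim_H(\mathcal Z\cap[T_0,T_0+t])\ge(\theta-\varepsilon)/2$ for every $t>0$.

*Proof.* Part (a) and the finiteness of $T_0$ in (c) follow by letting $n\to\infty$ in Proposition 11. For the rest we may assume $Z_0=0$.

An *$r$-crossing* is a time interval running from a stopping time at which $Z=0$ to the next time that $|Z|=r$. The *successive* $r$-crossings $[\sigma_i,\tau_i]$ are obtained by letting $\sigma_{i+1}$ be the first zero after $\tau_i$.

**(b)** Put $s=(\theta+\varepsilon)^+$. We may assume $s<2$. Let $r=R^{-n}$. The successive $r$-crossings that start before $T_1$ cover $\mathcal Z\cap[0,T_1]$.

After each crossing, the conditional probability of reaching norm $1$ before $0$ is at least $r^s$. So the expected number of these crossings is at most $r^{-s}$. For $s/2<\nu\le1$, (6) and Jensen's inequality give

$$\mathbb E\sum_{i:\,\sigma_i<T_1}(\tau_i-\sigma_i)^\nu\le Cr^{2\nu-s}\longrightarrow0.$$

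Hence $\dim_H(\mathcal Z\cap[0,T_1])\le s/2$. By scaling, the same holds with $T_L$ in place of $T_1$, and $T_L\to\infty$.

**(c)** Put $s=\theta-\varepsilon$ and fix $0<s'<s$. Let $L$ be a large power of $R$, let $m=\lfloor L^{s'}\rfloor$, and set

$$e_L=8mL^{-s}+\mathbb P\big(\mathrm{Bin}(8m,\tfrac14)<m\big).$$

Then $e_L\to0$ as $L\to\infty$. Assume $e_L\le\frac12$.

Call every crossing *$0$-good*. Given an $r$-crossing, let $[\sigma_i,\tau_i]$ be the successive $(r/L)$-crossings that begin at its left endpoint. Call the $r$-crossing *$(j+1)$-good* if:

- it ends after $\sigma_{8m+1}$, and
- for at least $m$ indices $i\le8m$, the crossing $[\sigma_i,\tau_i]$ is $j$-good and $\sigma_{i+1}-\tau_i\ge t_0(r/L)^2$.

Goodness is determined by the path during the crossing. By induction, $(j+1)$-good implies $j$-good.

We claim that each crossing is $j$-good with conditional probability at least $1-e_L$, given the past at its start. Suppose this holds for $j$. By (6), each index $i$ then meets the second requirement with conditional probability at least $\frac14$, given the past at $\sigma_i$. So the number of such indices stochastically dominates $\mathrm{Bin}(8m,\frac14)$. By Proposition 11, the first requirement fails with probability at most $8mL^{-s}$. This proves the claim for $j+1$.

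So with probability at least $1-e_L$, the crossing $[0,T_r]$ is $j$-good for all $j$. Since there are only $8m$ candidates, it then contains $m$ subcrossings that are $j$-good for all $j$ and are each followed by the required gap.

Iterating gives a nested family with $m^j$ intervals in generation $j$. Any two of these are separated by at least $t_0r^2L^{-2j}$. Along each branch, the left endpoints converge to a point of $\mathcal Z$.

Push the uniform measure on branches forward to $\mathcal Z$. An interval shorter than $t_0r^2L^{-2j}$ has mass at most $m^{-j}$. The mass distribution principle gives

$$\mathbb P\Big(\dim_H(\mathcal Z\cap[0,T_r])\ge\frac{\log m}{2\log L}\Big)\ge1-e_L.$$

Let $L\to\infty$ and then $s'\uparrow s$. Finally, $T_r\downarrow0$ almost surely as $r\downarrow0$, by (6). ∎

**Proof of Theorem 3(a).** Fix $\varepsilon>0$. Apply Lemma 6 to all parameters with positive definite covariance, taking $\eta(p)$ from Proposition 11. Write $\theta(t)=2-\delta_J(t)$. On $[s_i,\tau_i)$ we have $|\theta(t)-\theta(p_i)|\le\varepsilon$.

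Proposition 12(a) gives $\theta(t)\ge-2\varepsilon$ on $\mathcal T_J$. Proposition 12(b) and the countable stability of dimension give

$$\dim_H(\mathcal T_J\cap I)\le\sup_{t\in\mathcal T_J\cap I}\tfrac12(\theta(t)+2\varepsilon)^+.$$

Conversely, let $t\in\mathcal T_J\cap I$ with $\theta(t)>2\varepsilon$. Choose $i$ with $s_i\in I$ and $s_i<t<\tau_i$. The first zero of $Z^i$ corresponds to a time in $[s_i,t]$. A right neighbourhood of that time lies in $I\cap[s_i,\tau_i)$. Proposition 12(c) therefore gives

$$\dim_H(\mathcal T_J\cap I)\ge\tfrac12(\theta(t)-2\varepsilon).$$

The exceptional null sets do not depend on $I$. Let $\varepsilon\downarrow0$ along a sequence. ∎

**Proof of Theorem 3(b).** Let $p$ be the frozen parameter at $z$. Take $\varepsilon<\theta(p)$, and take $\eta$ from Proposition 11. Let $U$ be a sufficiently small ball around $z$. As in Lemma 6, while $X$ stays in $U$, the process $P_JX$ agrees with a $(p,\eta)$-process $Z$, and the zeros of $Z$ are visits to $F_J$.

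Suppose $|X_s-z|\le h$ at some time $s>0$, and restart at $s$. Proposition 11, (6) and scaling give

$$\mathbb P(T_0>t)\le R^{-n(\theta-\varepsilon)}+CR^{2n}h^2/t.$$

By (5), the drift of $|X-z|^2$ is bounded above in $U$. So $X$ leaves $U$ within time $t$ with probability at most $C_U(h^2+t)$. Choose $t$ small, then $n$ large, then $h$ small. With conditional probability at least $\frac12$, the process then hits $F_J\cap U$.

It remains to reach $B(z,h)$. The process lies in $W^\circ$ at almost every time. On compact subsets of the convex set $W^\circ$, the coefficients are bounded and uniformly elliptic. By the support theorem [3, Theorem I.8.5], the process follows any given path in $W^\circ$ arbitrarily closely with positive probability. Hence $\mathbb P(s<\zeta,\ |X_s-z|\le h)>0$ for some $s>0$. ∎

## 7. Proof of Theorem 1(b)

Suppose (2) fails at a point of $W\cap\alpha^\perp\cap\beta^\perp$. By continuity, it fails at some $z\in F_J$, where $J=\{\alpha,\beta\}$. Freeze the coefficients at $z$ and use the notation of Section 5.4. From the definitions,

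$$(t_\alpha-t_\beta)\sin\omega=\langle u_\alpha,n_\beta\rangle+\langle u_\beta,n_\alpha\rangle-2\langle n_\alpha,n_\beta\rangle=\frac{\langle\alpha,\beta\rangle(v_\alpha+v_\beta)-2\langle\alpha,a\beta\rangle}{|a^{1/2}\alpha|\,|a^{1/2}\beta|}<0.$$

Now let $\max_\gamma k_\gamma\to0$ in (13), with $a$ fixed. The function $m$ stays bounded, so the bounded terms of $\psi$ contribute $o(1)$.

On $(0,\omega/2)$ we have $m=\phi^{2\kappa_\alpha}(1+o(1))$ uniformly. The pole of $\psi$ at $0$ therefore contributes

$$(1+o(1))\,t_\alpha\kappa_\alpha\int_0^{\omega/2}\phi^{2\kappa_\alpha-1}d\phi\longrightarrow\frac{t_\alpha}2.$$

In the same way, the pole at $\omega$ contributes $-t_\beta/2$ in the limit. Thus $\mathcal I\to(t_\alpha-t_\beta)/2<0$.

By Theorem 2(b), there is $k_0>0$ such that $\delta_J(z)<2$ whenever $\max_\gamma k_\gamma(z)\le k_0$. By Theorem 3(b), every solution then hits $F_J$ at a positive time with positive probability. ∎
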